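\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theoremalph}{Theorem}
\renewcommand\thetheoremalph{\Alph{theoremalph}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{Claim}{Claim}

\newcommand{\La}{\Lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Basin}{\operatorname{Basin}}

\begin{document}

\title{Center exponents of partially hyperbolic attractors\\ by a covering argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
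Crovisier, Yang and Zhang proved that Lebesgue almost every point in the basin of a $C^{1+\alpha}$ partially hyperbolic attractor with one-dimensional center has a center Lyapunov exponent, and lies in the basin of an ergodic hyperbolic physical measure unless this exponent vanishes. We give a short proof based on the Vitali and Borel--Cantelli lemmas. It uses neither entropy nor inducing, and one argument covers both signs of the exponent.

We also give a short, separate proof of their entropy formula for the limits of empirical measures of $C^1$ partially hyperbolic attractors.
\end{abstract}

\section{Introduction}
Consider a diffeomorphism $f$ of a closed manifold $M$. The statistics of the forward orbit of a point $x$ are recorded by its \emph{empirical measures}
$$m_{x,n}:=\frac1n\sum_{k=0}^{n-1}\delta_{f^k(x)},$$
whose weak-$*$ accumulation points form a set $\cM(x)$ of invariant probabilities. The \emph{basin} of an invariant probability $\nu$ is $\Basin(\nu):=\{x:\cM(x)=\{\nu\}\}$, and $\nu$ is \emph{physical} if its basin has positive volume.

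Near a uniformly hyperbolic $C^{1+\alpha}$ attractor, almost every point is in the basin of a physical measure, by the work of Sinai, Ruelle and Bowen. This fails under partial hyperbolicity. Crovisier, Yang and Zhang~\cite{CYZ} described what remains true, and our purpose is to simplify the proofs of their results.

\subsection{The center exponent of attractors with 1D-center}
A compact set $\La$ is \emph{attracting} if $\La=\bigcap_{n\geq0}f^n(U)$ for an open set $U$ with $f(\overline U)\subset U$; its \emph{basin} is $\bigcup_{n\geq 0}f^{-n}(U)$. A dominated splitting $T_\La M=E^{ss}\oplus E^c\oplus E^{uu}$ is \emph{partially hyperbolic} if $Df$ uniformly contracts $E^{ss}$ and uniformly expands $E^{uu}$. One of these two bundles may be trivial. We write $E^{cs}=E^{ss}\oplus E^c$ and $E^{cu}=E^c\oplus E^{uu}$. The unique continuous invariant extension of $E^{cs}$ to the basin of $\La$ is still denoted by $E^{cs}$. The main theorem of~\cite{CYZ} is the following.

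\begin{theoremalph}[Theorem A in \cite{CYZ}]\label{thm.A}
Let $\La$ be an attracting set of a $C^{1+\alpha}$ diffeomorphism $f$, $\alpha>0$, with a partially hyperbolic splitting $E^{ss}\oplus E^c\oplus E^{uu}$, $\dim E^c=1$. At Lebesgue almost every point $x$ of the basin of $\La$, the limit
$$\lambda^c(x):=\lim_{n\to+\infty}\frac1n\log\|Df^n|_{E^{cs}(x)}\|$$
exists, and either $\lambda^c(x)=0$ or $x$ belongs to the basin of an ergodic physical measure which is hyperbolic (it has no zero Lyapunov exponent).
\end{theoremalph}

When $\lambda^c(x)=0$ the empirical measures can diverge, see the example in~\cite[Theorem B]{CYZ}.

The proof in~\cite{CYZ} first establishes two entropy estimates for the measures in $\cM(x)$, one along $E^{uu}$ and one along $E^{cu}$. Ledrappier's theorem~\cite{L} turns them into absolute continuity of conditional measures, and the two signs of the exponent are then treated by different arguments. Closely related results were obtained independently by Hua, Yang and Yang~\cite{HYY}. The later approach of Burguet~\cite{B}, and the related works~\cite{BY,CM}, also go through entropy estimates. Points with a positive upper exponent can be handled instead by building a Young tower, as done by Alves, Dias, Luzzatto and Pinheiro~\cite{ADLP}. In higher regularity, Ben Ovadia and Burguet~\cite{BB} construct absolutely continuous conditional measures using Yomdin theory.

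We replace these constructions by one observation: \emph{at its hyperbolic times, a typical orbit rarely visits a set which is thin in the expanded discs around it.} Indeed, each visit at a prescribed time costs a small factor of volume, provided the times are far apart, and an arithmetic progression of length $n$ has only $2^n$ subsets. It follows that a compact set which is charged by the orbit at hyperbolic times has positive volume in one disc contracted by $f^{-1}$. One such disc is all that Hopf's argument needs.

Apart from the ergodic theorem and elementary properties of dominated splittings, we quote only Pesin's theorem on stable manifolds and their absolute continuity, which~\cite{CYZ} also uses. Several ingredients are classical. Hyperbolic times and their distortion bounds come from~\cite{ABV}. The counting of scales is in the spirit of estimates for mean porous sets~\cite{KR}. The last step, which combines density points with absolute continuity, follows~\cite{BV} and~\cite[Section 6.1]{CYZ}.

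\subsection{Gibbs u-states of $C^1$ diffeomorphisms}
The entropy formula on which the original proof rests is no longer needed for Theorem~\ref{thm.A}. Since it is of independent interest, we also give it a short proof. Here $h_\mu(f,\cF^u)$ is the entropy along the strong unstable lamination, see Section~\ref{s.entropy}.

\begin{theoremalph}[Theorem C in \cite{CYZ}]\label{thm.B}
Let $\La$ be an attracting set of a $C^1$ diffeomorphism $f$, with a partially hyperbolic splitting $E^{cs}\oplus E^{uu}$. For Lebesgue almost every $x$ in the basin of $\La$, each $\mu\in\cM(x)$ is a Gibbs u-state, that is,
$$h_\mu(f,\cF^u)=\int\log|\det Df|_{E^{uu}}|\,d\mu.$$
\end{theoremalph}

See~\cite[Chapter 11]{BDV} for the smoother case, and~\cite{CCE} for an inequality involving the usual entropy. The difficulty is that the iterates of a disc only approach the unstable leaves. In~\cite[Sections 3 and 4]{CYZ} it is overcome by approximating the leaves with finite partitions and controlling the resulting errors along blocks of iterates. We instead pass to the limit in the \emph{distribution} of the conditional measures. In the limit each of them is carried by a single leaf, and concavity of the entropy concludes. Such distributions are borrowed from fractal geometry~\cite{F,HS}; compare also the measured disks of~\cite{BB}.

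\subsection*{Organization of the paper}
Section~\ref{s.prelim} collects standard facts. Section~\ref{s.volume} contains the covering argument, and Section~\ref{s.A} deduces Theorem~\ref{thm.A} from it. Section~\ref{s.B} proves Theorem~\ref{thm.B} and is independent of Sections~\ref{s.volume} and~\ref{s.A}.

\section{Preliminary}\label{s.prelim}
Throughout, $\La$ is a partially hyperbolic attracting set, and we may assume $\alpha\leq1$. We write $S_n\varphi=\sum_{k=0}^{n-1}\varphi\circ f^k$ for Birkhoff sums, $\mm(A)=\|A^{-1}\|^{-1}$ for the conorm, $V^\delta$ for the open $\delta$-neighborhood of a set $V$, and $\Leb_D$ for the (non-normalized) volume of a disc $D$, viewed as a measure on $M$. A set $Z$ is \emph{invariant} if $f(Z)=Z$.

\subsection{Adapted metrics}\label{s.metric}
By~\cite{G}, there is a Riemannian metric for which the inequalities expressing domination and uniform expansion hold strictly at the first iterate. Declaring the bundles of the splitting to be orthogonal, we obtain a continuous metric $\|\cdot\|_0$ on $M$ with the same property.

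In what follows, $E\oplus F$ stands for $E^{cs}\oplus E^{uu}$ or $E^{ss}\oplus E^{cu}$, with $F\neq0$. Lengths and volumes refer to a smooth metric close to $\|\cdot\|_0$. We are also given a constant $c>0$ and a continuous function $\chi\colon M\to\mathbb R$, and we assume that
\begin{equation}\label{e.data}
\|Df|_E\|<\mm(Df|_F)\quad\text{and}\quad e^{\chi}<\mm(Df|_F)\qquad\text{on }\La.
\end{equation}
When $F=E^{uu}$ we always take $c$ small and $\chi\equiv c$. The statements of Theorems~\ref{thm.A} and~\ref{thm.B} do not depend on the metric.

\subsection{Cone fields and discs}\label{s.cones}
Take a smooth splitting $\widehat E\oplus\widehat F$ near $\La$ approximating $E\oplus F$, a thin closed cone field $\cC$ of constant width around $\widehat F$ which contains $F$ and is transverse to $E$, and a small neighborhood $U$ of $\La$ with $f(\overline U)\subset U$. A \emph{plane} is a subspace of dimension $\dim F$ contained in a cone; it is the graph of a linear map $\widehat F\to\widehat E$. An \emph{$F$-disc} is a compact embedded $C^1$ disc in $U$ whose tangent spaces are planes. By~\eqref{e.data} and continuity, these objects, and then $r>0$, can be chosen so that:
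\begin{itemize}
\item[(a)] $Df$ maps $\cC$ into itself, and contracts the distance between planes at a same point (the norm of the difference of the linear maps) by a factor $\kappa<1$.
\item[(b)] $\|Df(y)v\|\geq e^{\chi(x)}\|v\|$ whenever $x,y\in U$, $d(f(x),f(y))<20r$ and $v\in\cC(y)$.
\item[(c)] Let $p$ be a point of an $F$-disc $D$, at intrinsic distance at least $20r$ from $\partial D$. In the exponential chart at $p$, which is almost isometric at this scale, $D$ contains a graph through $0$ of slope less than $1/10$ over the ball of radius $16r$ in $\widehat F(p)$. On this graph the intrinsic distance is at most twice the distance in $M$.
\end{itemize}
By (a), images of $F$-discs are $F$-discs. Moreover \emph{the $n$-th images of planes approach the bundle $F$ uniformly as $n\to\infty$}: an accumulation plane lies over $\La$ and has all its backward iterates in $\cC$, hence coincides with $F$.

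A \emph{core} of an $F$-disc $D$ is an intrinsic ball $D'\subset D$ of radius $r$ whose center is at intrinsic distance more than $21r$ from $\partial D$.

\begin{Remark}\label{r.fubini}
Let $Y$ be an invariant Borel subset of the basin of $\La$. If $\Leb_D(Y\cap D')=0$ for every core $D'$ of every smooth $F$-disc $D$, then $\Leb(Y)=0$.
\end{Remark}
Indeed, $r$ being small, a neighborhood of each point of $\La$ is covered by the cores of a family of parallel affine $F$-discs in a chart. By Fubini's theorem $Y$ is negligible near $\La$, and by invariance in the whole basin.

\subsection{Hyperbolic times}
This part is standard~\cite{ABV}; we include the proofs. The set of \emph{hyperbolic times} of $x\in U$ is
$$H(x):=\Big\{k\geq0:\ \sum_{i=j}^{k-1}\chi(f^i(x))\geq c\,(k-j)\ \text{ for all }0\leq j<k\Big\}.$$
When $F=E^{uu}$ every time is hyperbolic. Given an $F$-disc $D$ with a core $D'$, let $d_k(x,y)$ be the intrinsic distance in $f^k(D)$ between $f^k(x)$ and $f^k(y)$, and let
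$$B_k(x,s):=\{y\in D:\ d_k(x,y)<s\}.$$

\begin{Lemma}\label{l.contraction}
Let $x\in D'$, $k\in H(x)$ and $0\leq j\leq k$. Each vector $v$ tangent to $B_k(x,20r)$ satisfies $\|Df^jv\|\leq e^{-c(k-j)}\|Df^kv\|$. In particular,
\begin{equation}\label{e.nested}
B_k(x,s)\subset B_j(x,e^{-c(k-j)}s)\quad\text{for } s\leq 20r.
\end{equation}
\end{Lemma}
\begin{proof}
We use decreasing induction on $j$. If the lemma holds for $j+1,\dots,k$, each $y\in B_k(x,20r)$ satisfies $d(f^i(x),f^i(y))<20r$ for $j<i\leq k$. Then (b) gives
$$\|Df^kv\|\geq \exp\Big(\sum_{i=j}^{k-1}\chi(f^i(x))\Big)\|Df^jv\|\geq e^{c(k-j)}\|Df^jv\|,$$
and~\eqref{e.nested} follows by integrating along curves.
\end{proof}

Taking $j=0$, we see that $B_k(x,20r)$ avoids $\partial D$, so (c) applies to $f^k(D)$ at $f^k(x)$. The \emph{plaque} $\Delta_k(x)$ is the part of the corresponding graph over the closed ball of radius $4r$. Thus
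$$f^k(B_k(x,3r))\subset\Delta_k(x)\subset f^k(B_k(x,5r)).$$

\begin{Lemma}\label{l.distortion}
Assume that $f$ is $C^{1+\alpha}$ and $D$ is smooth. The plaques $\Delta_k(x)$, for $x\in D'$ and $k\in H(x)$, form a relatively compact family for the $C^1$ topology. Moreover there is $C>1$ such that, for all such $x,k$ and each Borel set $Y\subset B_k(x,15r)$,
\begin{equation}\label{e.distortion}
C^{-1}\Leb_{f^k(D)}(f^k(Y))\leq\frac{\Leb_D(Y)}{\Leb_D(B_k(x,r))}\leq C\Leb_{f^k(D)}(f^k(Y))\leq C^2.
\end{equation}
\end{Lemma}
\begin{proof}
Let $y,y'$ be joined in $B_k(x,15r)$ by a curve whose $k$-th image has length $\ell\leq15r$. For $j\leq k$, its $j$-th image has length at most $\ell_j:=e^{-c(k-j)}\ell$. Let $t_j$ be the distance between the tangent planes of $f^j(D)$ at $f^j(y)$ and $f^j(y')$, compared by isometric parallel transport in $\widehat E$ and $\widehat F$ along the short geodesic. The smoothness of $D$, property (a) and the H\"older continuity of $Df$ give a constant $C_0$ with
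$$t_0\leq C_0\ell_0^\alpha,\qquad t_{j+1}\leq\kappa t_j+C_0\ell_j^\alpha.$$
Hence $t_j\leq C_0(1-\kappa)^{-1}\ell_j^\alpha$. For $j=k$, this says that the plaques are uniformly $C^{1+\alpha}$ graphs, and the Arzel\`a--Ascoli theorem applies. Summing over $j$, we see that the logarithm of the Jacobian of $f^k|_D$ has uniformly bounded oscillation on $B_k(x,15r)$. This gives~\eqref{e.distortion}, because by (c) the volumes of $f^k(B_k(x,r))$ and $f^k(B_k(x,15r))$ are bounded away from $0$ and $\infty$.
\end{proof}

\subsection{Regular points and stable manifolds}
A point $z\in\La$ is \emph{regular} if its empirical measures for $f$ and for $f^{-1}$ converge to the same ergodic measure $\nu_z$. By Birkhoff's theorem and the ergodic decomposition, for each invariant probability $\mu$ on $\La$, $\mu$-almost every point is regular and $\mu=\int\nu_z\,d\mu(z)$. Let $\cR(E,F)$ be the set of regular points $z$ such that the Lyapunov exponents of $\nu_z$ are negative along $E$ and positive along $F$.

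\begin{Theorem}[Pesin~\cite{P}; see Chapters 7 and 8 in~\cite{BP}]\label{t.pesin}
Let $f$ be $C^{1+\alpha}$ and $\mu$ be an invariant probability on $\La$. Up to a $\mu$-null set, $\cR(E,F)$ is a countable union of compact subsets $K$ with the following properties.
\begin{itemize}
\item Through each $z\in K$ passes a disc $W^s_{loc}(z)$, tangent to $E(z)$ at $z$, whose points are forward asymptotic to $z$. It varies continuously with $z\in K$ for the $C^1$ topology.
\item The holonomies along these discs between nearby uniformly transverse discs are absolutely continuous, with Jacobians uniformly bounded away from $0$ and $\infty$.
\end{itemize}
\end{Theorem}

Suppose that an $F$-disc $\Delta$ satisfies $\Leb_\Delta(K)>0$ for such a set $K$. Applying the theorem near an interior density point of $K\cap\Delta$, one gets $\gamma>0$ such that
\begin{equation}\label{e.ac}
\Leb_{\Delta'}\Big(\bigcup_{z\in K\cap\Delta}W^s_{loc}(z)\Big)\geq\gamma\quad\text{for each disc $\Delta'$ sufficiently $C^1$-close to $\Delta$.}
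\end{equation}
If $E=0$, then $W^s_{loc}(z)=\{z\}$ and~\eqref{e.ac} is immediate.

\subsection{Entropy along the unstable lamination}\label{s.entropy}
This part is used only for Theorem~\ref{thm.B}. The attracting set $\La$ contains the strong unstable leaf $\cF^u(z)$ of each of its points. We denote by $\cF^u_s(z)$ the ball of radius $s$ around $z$ in this leaf. Let $\mu$ be an invariant probability on $\La$. A measurable partition $\xi$ is \emph{increasing} if $f^{-1}\xi$ refines $\xi$, and \emph{$\mu$-subordinate} to $\cF^u$ if $\xi(z)$ is a neighborhood of $z$ in $\cF^u(z)$ for $\mu$-almost every $z$. One defines
$$h_\mu(f,\cF^u):=H_\mu(f^{-1}\xi\,|\,\xi),$$
where $\xi$ has these two properties; the choice of $\xi$ is irrelevant~\cite{LY,Y}. As in~\cite{CYZ}, we quote the analogue of Ruelle's inequality~\cite[Theorem A]{WWZ}: if $f$ is $C^1$, every such $\mu$ satisfies
\begin{equation}\label{e.ruelle}
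h_\mu(f,\cF^u)\leq\int\log|\det Df|_{E^{uu}}|\,d\mu.
\end{equation}

\section{Volume estimate for the visits to thin sets}\label{s.volume}
In this section $f$ is $C^{1+\alpha}$, $D$ is a smooth $F$-disc with a core $D'$, and $C$ is given by Lemma~\ref{l.distortion}. A \emph{limit plaque} of $x\in D'$ is a $C^1$ limit of plaques $\Delta_{k_j}(x)$, with $k_j\in H(x)$ and $k_j\to\infty$. We denote by $\widehat\cM(x)$ the set of accumulation points of the measures
$$\frac1n\sum_{k\in H(x),\ k<n}\delta_{f^k(x)}.$$
Each $\widehat\mu\in\widehat\cM(x)$ satisfies $\widehat\mu\leq\mu$ for some $\mu\in\cM(x)$. Our goal is the following result.

\begin{Theorem}\label{t.plaques}
Let $Z\subset M$ be an invariant Borel set. For $\Leb_D$-almost every $x\in D'$:
\begin{enumerate}
\item for each $\widehat\mu\in\widehat\cM(x)$ and each compact set $K$ with $\widehat\mu(K)>0$, some limit plaque $\Delta$ of $x$ satisfies $\Leb_\Delta(K)>0$;
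\item if $x\in Z$, then $\Leb_{\Delta_k(x)}(M\setminus Z)\to0$ as $k\to\infty$ in $H(x)$.
\end{enumerate}
\end{Theorem}

The second item is a variant of the density theorem of Pugh and Shub~\cite{PS}.

\subsection{A covering lemma}
\begin{Lemma}\label{l.vitali}
Fix $s\leq5r$ and a family of balls $B_k(x,s)$, with $x\in D'$ and $k\in H(x)$. There is a countable disjoint subfamily whose enlargements $B_k(x,3s)$ cover the union of the family.
\end{Lemma}
\begin{proof}
For $k=0,1,2,\dots$ in turn, select a maximal collection of balls with index $k$ which are disjoint from one another and from those already selected. Any ball $B_l(y,s)$ of the family meets a selected ball $B_k(x,s)$ with $k\leq l$. By~\eqref{e.nested} and the triangle inequality, $B_l(y,s)\subset B_k(y,s)\subset B_k(x,3s)$.
\end{proof}

\subsection{Frequency of visits}
For $\theta\in(0,1)$, define $\e_\theta>0$ by $(C\e_\theta)^\theta=1/4$. The point of the next statement is that $\e_\theta$ depends neither on $V$ nor on $\delta$.

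\begin{Proposition}\label{p.visits}
Let $V\subset M$, $\delta>0$ and $\theta\in(0,1)$. For $\Leb_D$-almost every $x\in D'$, the set
$$T(x):=\big\{k\in H(x):\ f^k(x)\in V\ \text{ and }\ \Leb_{\Delta_k(x)}(V^\delta)\leq\e_\theta\big\}$$
has upper density at most $\theta$.
\end{Proposition}
\begin{proof}
Choose an integer $L\geq1$ with $e^{-cL}r<\delta$.

\begin{Claim}
If $k_1<\dots<k_p$ are congruent modulo $L$, the set $A:=\{x\in D':k_1,\dots,k_p\in T(x)\}$ has outer measure at most $(C\e_\theta)^{p-1}\Leb_D(D)$.
\end{Claim}
\begin{proof}
The sets $A_i:=\bigcup_{x\in A}B_{k_i}(x,r)$ are open in $D$ and contain $A$. For $x\in A$ and $i<p$, we have $f^{k_i}(x)\in V$, and $B_{k_{i+1}}(x,r)\subset B_{k_i}(x,e^{-cL}r)$ by~\eqref{e.nested}. Hence
$$A_{i+1}\subset A_i\cap f^{-k_i}(V^\delta).$$
Lemma~\ref{l.vitali} gives points $x_l\in A$ such that the balls $B_{k_i}(x_l,r)$ are disjoint and the balls $B_{k_i}(x_l,3r)$ cover $A_i$. Since $k_i\in T(x_l)$, the estimate~\eqref{e.distortion} yields
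\begin{align*}
\Leb_D(A_{i+1})&\leq\sum_l\Leb_D\big(B_{k_i}(x_l,3r)\cap f^{-k_i}(V^\delta)\big)\\
&\leq C\e_\theta\sum_l\Leb_D(B_{k_i}(x_l,r))\ \leq\ C\e_\theta\Leb_D(A_i).
\end{align*}
The claim follows by induction on $i$.
\end{proof}

If $T(x)$ has at least $\theta nL$ elements in $[0,nL)$, then at least $\theta n$ of them lie in one residue class modulo $L$. There are $L$ classes, and each has $2^n$ subsets in $[0,nL)$. By the Claim, the set of such points $x$ has outer measure at most
$$L\,2^n\,(C\e_\theta)^{\theta n-1}\Leb_D(D)=\frac{L\Leb_D(D)}{C\e_\theta}\;2^{-n}.$$
The Borel--Cantelli lemma concludes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{t.plaques}}
\paragraph{First item.}
Fix a countable basis of open sets of $M$, stable under finite unions. Almost every $x\in D'$ satisfies Proposition~\ref{p.visits} for all $V$ in this basis and all rational $\delta,\theta$. Consider such a point $x$, and $\widehat\mu$, $K$ as in the statement. Fix a rational $0<\theta<\widehat\mu(K)$.

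For $j\geq1$, choose $V$ in the basis with $K\subset V\subset K^{1/j}$, and take $\delta=1/j$. As $V$ is open, the set $\{k\in H(x):f^k(x)\in V\}$ has upper density at least $\widehat\mu(V)>\theta$. It therefore contains a time $k_j\geq j$ outside $T(x)$, and then
$$\Leb_{\Delta_{k_j}(x)}(K^{2/j})>\e_\theta.$$
By Lemma~\ref{l.distortion}, a subsequence of these plaques converges to a limit plaque $\Delta$. Their volume measures converge weakly to $\Leb_\Delta$, which thus gives mass at least $\e_\theta$ to each closed neighborhood of $K$. Hence $\Leb_\Delta(K)\geq\e_\theta$.

\paragraph{Second item.}
Fix $\gamma>0$. Let $A$ be the set of $x\in Z\cap D'$ such that $\Leb_{\Delta_k(x)}(M\setminus Z)\geq\gamma$ for infinitely many $k\in H(x)$. We have to show that $A$ is negligible. Let $O$ be an open subset of $D$ containing $Z\cap D$. By~\eqref{e.nested}, each $x\in A$ has such a time $k$ with $B_k(x,5r)\subset O$. By~\eqref{e.distortion} and the invariance of $Z$,
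$$\Leb_D(B_k(x,15r))\leq C^2\Leb_D(B_k(x,r))\leq C^3\gamma^{-1}\Leb_D(B_k(x,5r)\setminus Z).$$
Lemma~\ref{l.vitali}, with $s=5r$, bounds the outer measure of $A$ by $C^3\gamma^{-1}\Leb_D(O\setminus Z)$. This is arbitrarily small for a suitable $O$.\qed

\section{Convergence of the center exponent: proof of Theorem~\ref{thm.A}}\label{s.A}
Let $Z$ be the set of points in the basin of $\La$ which do not belong to the basin of any ergodic hyperbolic physical measure. There are at most countably many physical measures, so $Z$ is an invariant Borel set.

\subsection{A criterion for belonging to a basin}
\begin{Proposition}\label{p.criterion}
Let $D'$ be a core of a smooth $F$-disc $D$. For $\Leb_D$-almost every $x\in D'$, if some $\widehat\mu\in\widehat\cM(x)$ gives positive mass to $\cR(E,F)$, then $x\notin Z$.
\end{Proposition}
\begin{proof}
Let $x$ satisfy Theorem~\ref{t.plaques}. Since $\widehat\mu$ is bounded by an invariant probability on $\La$, Theorem~\ref{t.pesin} provides a compact set $K\subset\cR(E,F)$ with $\widehat\mu(K)>0$. Hence $\Leb_\Delta(K)>0$ for some limit plaque $\Delta=\lim\Delta_{k_j}(x)$.

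By~\eqref{e.nested}, the diameter of $f^{-n}(\Delta_{k_j}(x))$ is at most $10re^{-cn}$ when $0\leq n\leq k_j$. The same bound holds for $f^{-n}(\Delta)$ and all $n\geq0$. The points $z\in K\cap\Delta$ are thus regular and backward asymptotic to each other, so they all have the same measure $\nu_z=\nu$. This measure is ergodic and hyperbolic, and its basin contains $W^s_{loc}(z)$ for each $z\in K\cap\Delta$. By~\eqref{e.ac}, there is $\gamma>0$ such that
$$\Leb_{\Delta'}(\Basin(\nu))\geq\gamma\quad\text{for each disc $\Delta'$ sufficiently $C^1$-close to $\Delta$.}$$
Apply this first to the small translates of $\Delta$ in a chart: by Fubini's theorem $\nu$ is physical, so $\Basin(\nu)\subset M\setminus Z$. Apply it next to the plaques $\Delta_{k_j}(x)$: the second item of Theorem~\ref{t.plaques} shows that $x\notin Z$.
\end{proof}

\subsection{Reduction to Birkhoff averages}
Let $\varphi\colon M\to\mathbb R$ be a continuous extension of $\log\|Df|_{E^c}\|_0$. By the choice of $\|\cdot\|_0$, and denoting its conorm by $\mm_0$, we have
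\begin{equation}\label{e.phi}
\|Df|_{E^{cs}}\|_0=e^{\varphi}=\mm_0(Df|_{E^{cu}})\quad\text{on }\La.
\end{equation}

\begin{Lemma}\label{l.birkhoff}
Each $x$ in the basin of $\La$ satisfies $\log\|Df^n|_{E^{cs}(x)}\|=S_n\varphi(x)+o(n)$.
\end{Lemma}
\begin{proof}
The orbit of $x$ tends to $\La$, so the upper bound follows from~\eqref{e.phi} and the continuity of $E^{cs}$. For the lower bound, consider the cone field around $F=E^{cu}$; replacing $x$ by an iterate, we may assume $x\in U$. For dimensional reasons, any plane in $\cC(x)$ contains a non-zero vector $v\in E^{cs}(x)$. By Section~\ref{s.cones}, the direction of $Df^nv$ approaches $E^{cs}\cap E^{cu}=E^c$. Hence $\log\|Df^nv\|_0=S_n\varphi(x)+o(n)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.A}}
At a point of the basin of $\La$ which is not in $Z$, the averages $\frac1nS_n\varphi$ converge, and the conclusion holds by Lemma~\ref{l.birkhoff}. It remains to show that they tend to $0$ almost everywhere on $Z$, that is, that the invariant Borel sets
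$$Z^-:=\Big\{x\in Z:\liminf\tfrac1nS_n\varphi(x)<0\Big\},\qquad Z^+_c:=\Big\{x\in Z:\limsup\tfrac1nS_n\varphi(x)>2c\Big\}$$
have zero volume for every $c>0$. By Proposition~\ref{p.criterion} and Remark~\ref{r.fubini}, it is enough to choose, for each of these sets, the data of Section~\ref{s.metric} so that each of its points $x\in U$ has a measure $\widehat\mu\in\widehat\cM(x)$ which charges $\cR(E,F)$.

\paragraph{The set $Z^-$.}
For $x\in Z^-$, some $\mu\in\cM(x)$ satisfies $\int\varphi\,d\mu<0$. It gives positive mass to the regular points $z$ with $\int\varphi\,d\nu_z<0$, and these belong to $\cR(E^{cs},E^{uu})$ by~\eqref{e.phi}. If $E^{uu}\neq0$, take $F=E^{uu}$. All times are then hyperbolic, and $\widehat\mu=\mu$ is as required.

If $E^{uu}=0$, the set $Z^-$ is empty. Indeed, Theorem~\ref{t.pesin} would give such a point $z$ in the support of $\mu$ for which $W^s_{loc}(z)$ is a neighborhood of $z$. The orbit of $x$ enters this neighborhood, so $x$ would be in the basin of the ergodic hyperbolic physical measure $\nu_z$.

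\paragraph{The set $Z^+_c$.}
Take $F=E^{cu}$ and $\chi=\varphi-c$. By~\eqref{e.phi}, condition~\eqref{e.data} holds if the smooth metric is close enough to $\|\cdot\|_0$. A time $k$ is hyperbolic for $x$ exactly when $a_k:=S_k\varphi(x)-2ck$ is at least as large as $a_0,\dots,a_{k-1}$. The running maximum of $(a_k)$ increases only at such times, and by at most $\sup|\varphi|$. This gives Pliss' inequality
$$a_n\leq\sup|\varphi|\cdot\#\big(H(x)\cap[1,n]\big).$$
For $x\in Z_c^+\cap U$, the set $H(x)$ thus has positive upper density, and some $\widehat\mu\in\widehat\cM(x)$ is non-zero.

Any $z$ in the support of $\widehat\mu$ is a limit of points $f^{k_j}(x)$ with $k_j\in H(x)$ and $k_j\to\infty$. Hence $\sum_{i=1}^n\varphi(f^{-i}(z))\geq2cn$ for all $n\geq1$. Since $\widehat\mu$ is bounded by an invariant probability, $\widehat\mu$-almost every $z$ is regular, and then $\int\varphi\,d\nu_z\geq2c$. By~\eqref{e.phi}, $\widehat\mu$ is carried by $\cR(E^{ss},E^{cu})$. This completes the proof of Theorem~\ref{thm.A}.\qed

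\section{Entropy of the limit measures: proof of Theorem~\ref{thm.B}}\label{s.B}
Now $f$ is only $C^1$. We may assume $E^{uu}\neq0$, and we take $F=E^{uu}$ and $\chi\equiv c$. Let $\psi\colon M\to\mathbb R$ be a continuous extension of $\log|\det Df|_{E^{uu}}|$. We will deduce the theorem from the following form of the volume estimate~\cite[Theorem E]{CYZ}.

\begin{Theorem}\label{t.volume}
Let $\mu$ be an invariant probability on $\La$ and $\e>0$. There are an open neighborhood $\cV$ of $\mu$ among probability measures on $M$ and an integer $n_0$ such that, for each core $D'$ of an $F$-disc $D$ and each $n\geq n_0$,
$$\Leb_D\{x\in D':m_{x,n}\in\cV\}\leq\exp\Big(n\Big(h_\mu(f,\cF^u)-\int\psi\,d\mu+3\e\Big)\Big).$$
\end{Theorem}

\subsection{Choice of the partitions}
We fix $\mu$ and $\e$, and use the standard construction of~\cite{LS,Y}. Choose $\rho>0$ much smaller than $r$, such that $2\rho\sup\|Df\|<r$ and such that $\psi$ oscillates by less than $\e$ on sets of diameter at most $\rho$.

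\paragraph{The finite partition $\cP$.}
Cover $M$ by finitely many balls $B(p,\rho/4)$. For each center $p$, the function $t\mapsto\sum_{j\geq0}\mu\{z:|d(z,p)-t|\leq e^{-cj}\}$ is integrable, hence finite at some $t_p\in(\rho/4,\rho/2)$. The balls $B(p,t_p)$ generate a finite partition $\cP$ of diameter less than $\rho$ such that
\begin{equation}\label{e.boundary}
\sum_{j\geq0}\mu\{z:d(z,\partial\cP)\leq e^{-cj}\}<\infty.
\end{equation}
In particular $\La_0:=\La\setminus\bigcup_{j\in\mathbb Z}f^j(\partial\cP)$ has full $\mu$-measure. We set $\cP_k:=\bigvee_{j=0}^kf^{-j}\cP$.

\paragraph{The partition $\xi$.}
For $z\in\La$, let
$$\xi(z):=\big\{w\in\cF^u_r(z):\ \cP(f^{-j}(w))=\cP(f^{-j}(z))\text{ for all }j\geq0\big\}.$$

\begin{Lemma}\label{l.xi}
$\xi$ is an increasing measurable partition which is $\mu$-subordinate to $\cF^u$. Consequently $H_\mu(f^{-1}\cP\,|\,\xi)\leq h_\mu(f,\cF^u)$.
\end{Lemma}
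\begin{proof}
Property (c), applied to the leaves, gives $\xi(z)\subset\cF^u_{2\rho}(z)$. As $4\rho<r$, the sets $\xi(z)$ form a partition. It is increasing because $f^{-1}$ contracts the leaves.

For each $P\in\cP$ which meets $\La$, fix a transversal to $\cF^u$ through a point of $P\cap\La$ that cuts each $\cF^u_r(z)$, $z\in P\cap\La$, at a single point $\pi(z)\in\cF^u_{r/3}(z)$. The atoms of $\xi$ are the fibers of the Borel map $z\mapsto\big(\pi(z),(\cP(f^{-j}(z)))_{j\geq0}\big)$, so $\xi$ is measurable.

By~\eqref{e.boundary} and the Borel--Cantelli lemma, for $\mu$-almost every $z$ there is $s\in(0,r)$ such that $d(f^{-j}(z),\partial\cP)>se^{-cj}$ for all $j\geq0$. Then $\cF^u_s(z)\subset\xi(z)$. The last assertion holds because $\xi$ refines $\cP$ on $\La$.
\end{proof}

\begin{Lemma}\label{l.atoms}
\begin{enumerate}
\item If two points $x,y$ of a core lie in the same atom of $\cP_k$, then $d_k(x,y)\leq2\rho$.
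\item For each $i$, let $x_i,y_i$ lie in a core $D_i'$ and in the same atom of $\cP_{k_i}$, with $k_i\to\infty$. If $f^{k_i}(x_i)\to z\in\La_0$ and $f^{k_i}(y_i)\to w\in\La_0$, then $w\in\xi(z)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
By (c), for $j\leq k$ the bound $d_j(x,y)\leq2r$ improves to $d_j(x,y)\leq2\rho$, which in turn gives $d_{j+1}(x,y)<r$. Since $d_0(x,y)\leq2r$, the first item follows.

For the second item, fix $j\geq0$. The points $f^{-j}(z)$ and $f^{-j}(w)$ are interior to their atoms of $\cP$, so these atoms coincide. Let $w_j$ be the point $f^{-j}(w)$, read in the exponential chart at $f^{-j}(z)$. The first item gives $f^{k_i-j}(y_i)\in\Delta_{k_i-j}(x_i)$. In the limit, $w_j$ has norm at most $\rho$ and slope at most $1/10$ over $\widehat F$.

These properties force $w\in\cF^u_r(z)$, by the usual cone argument. Take $w'\in\cF_r^u(z)$, with backward iterates $w_j'$ in the same charts, such that $w_0-w_0'\in E^{cs}(z)$. The differences $w_j-w'_j$ remain in a center-stable cone, whereas $w_j$ and $w_j'$ remain in an unstable cone. If $w\neq w'$, then domination and the smallness of $\rho$ give $\|w_j-w_j'\|/(\|w_j\|+\|w_j'\|)\to\infty$, contradicting the triangle inequality.
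\end{proof}

\subsection{Distribution of the conditional measures}
\begin{Proposition}\label{p.entropy}
Let $\nu_i$ be probability measures on cores $D_i'$, and let $n_i\to\infty$ be such that $\frac1{n_i}\sum_{k=0}^{n_i-1}f^k_*\nu_i\to\mu$. Then
$$\limsup_{i\to\infty}\frac1{n_i}H_{\nu_i}(\cP_{n_i})\leq h_\mu(f,\cF^u).$$
\end{Proposition}
\begin{proof}
On the compact space of probability measures on $M$, consider the probability
$$Q_i:=\frac1{n_i}\sum_{k=0}^{n_i-1}\ \sum_{P\in\cP_k,\ \nu_i(P)>0}\nu_i(P)\;\delta_{f^k_*\nu_i(\,\cdot\,|P)}.$$
Its barycenter is $\frac1{n_i}\sum_{k<n_i}f^k_*\nu_i$, and the chain rule for the entropy reads
$$H_{\nu_i}(\cP_{n_i})=H_{\nu_i}(\cP)+n_i\int H_\sigma(f^{-1}\cP)\,dQ_i(\sigma).$$
Pass to a subsequence which realizes the upper limit and along which $Q_i\to Q$. The barycenter of $Q$ is $\mu$, so $Q$-almost every $\sigma$ is carried by $\La_0$. The bounded function $\sigma\mapsto H_\sigma(f^{-1}\cP)$ is continuous at each such $\sigma$. The upper limit is therefore equal to $\int H_\sigma(f^{-1}\cP)\,dQ(\sigma)$.

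The terms of $Q_i$ with $k\leq\sqrt{n_i}$ have a total mass tending to $0$. Hence each $\sigma$ in the support of $Q$ is a limit of measures $f^{k_i}_*\nu_i(\,\cdot\,|P_i)$ with $P_i\in\cP_{k_i}$ and $k_i\to\infty$, and each point in the support of $\sigma$ is a limit of points of $f^{k_i}(P_i\cap D_i')$. By Lemma~\ref{l.atoms}, \emph{$Q$-almost every $\sigma$ is carried by a single atom of $\xi$.}

Now draw $\sigma$ with law $Q$, and then $z$ with law $\sigma$. The point $z$ has law $\mu$, and its atom $\xi(z)$ is almost surely determined by $\sigma$. Conditioning on $\sigma$ is thus finer than conditioning on $\xi(z)$, and gives a smaller entropy:
$$\int H_\sigma(f^{-1}\cP)\,dQ(\sigma)\leq H_\mu(f^{-1}\cP\,|\,\xi).$$
We conclude with Lemma~\ref{l.xi}.
\end{proof}

\subsection{Proofs of Theorems~\ref{t.volume} and~\ref{thm.B}}
The remaining steps follow the usual scheme~\cite{CCE,CYZ}.

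\begin{proof}[Proof of Theorem~\ref{t.volume}]
For $x\in D'$, Lemma~\ref{l.atoms} shows that $f^n(D'\cap\cP_n(x))$ is contained in $\Delta_n(x)$, whose volume is uniformly bounded. The tangent planes of $f^k(D)$ approach $E^{uu}$ uniformly, so the logarithm of the Jacobian of $f^n|_D$ is $S_n\psi+o(n)$. By the choice of $\rho$, for all large $n$, independently of $D$ and $x$,
\begin{equation}\label{e.cylinder}
\Leb_D(D'\cap\cP_n(x))\leq\exp(-S_n\psi(x)+2n\e).
\end{equation}

Let $(\cV_i)$ be a decreasing basis of convex open neighborhoods of $\mu$. If the theorem fails, there are cores $D_i'\subset D_i$ and times $n_i\to\infty$ such that $A_i:=\{x\in D_i':m_{x,n_i}\in\cV_i\}$ satisfies
$$\frac1{n_i}\log\Leb_{D_i}(A_i)>h_\mu(f,\cF^u)-\int\psi\,d\mu+3\e.$$
Let $\nu_i$ be the normalized restriction of $\Leb_{D_i}$ to $A_i$. By convexity, the measures $\mu_i:=\frac1{n_i}\sum_{k<n_i}f^k_*\nu_i=\int m_{x,n_i}\,d\nu_i(x)$ converge to $\mu$. From~\eqref{e.cylinder},
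$$\frac1{n_i}H_{\nu_i}(\cP_{n_i})=-\frac1{n_i}\int\log\nu_i(\cP_{n_i}(x))\,d\nu_i(x)\geq\frac1{n_i}\log\Leb_{D_i}(A_i)+\int\psi\,d\mu_i-2\e.$$
The lower limit of the right-hand side is at least $h_\mu(f,\cF^u)+\e$. This contradicts Proposition~\ref{p.entropy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.B}]
By Theorem~\ref{t.volume}, each invariant probability $\mu$ on $\La$ with $h_\mu(f,\cF^u)<\int\psi\,d\mu$ has an open neighborhood $\cV$ such that $\sum_n\Leb_D\{x\in D':m_{x,n}\in\cV\}<\infty$ for every core $D'$. Countably many of these neighborhoods cover all such measures. Let $Y$ be the invariant Borel set of points $x$ in the basin of $\La$ for which $\cM(x)$ meets one of them. By the Borel--Cantelli lemma, $Y$ is negligible in each core, so $\Leb(Y)=0$ by Remark~\ref{r.fubini}. For any other $x$ in the basin, each $\mu\in\cM(x)$ is supported on $\La$ and satisfies $h_\mu(f,\cF^u)\geq\int\psi\,d\mu$. Equality follows from~\eqref{e.ruelle}.
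\end{proof}

\begin{thebibliography}{ADLP}
\small

\bibitem[ABV]{ABV} J. F. Alves, C. Bonatti and M. Viana, SRB measures for partially hyperbolic systems whose central direction is mostly expanding. \emph{Invent. Math.} \textbf{140} (2000), 351--398.

\bibitem[ADLP]{ADLP} J. F. Alves, C. L. Dias, S. Luzzatto and V. Pinheiro, SRB measures for partially hyperbolic systems whose central direction is weakly expanding. \emph{J. Eur. Math. Soc.} \textbf{19} (2017), 2911--2946.

\bibitem[BP]{BP} L. Barreira and Ya. Pesin, \emph{Nonuniform hyperbolicity}. Cambridge University Press, 2007.

\bibitem[BB]{BB} S. Ben Ovadia and D. Burguet, Generalized $u$-Gibbs measures for $C^\infty$ diffeomorphisms. arXiv:2506.18238.

\bibitem[BDV]{BDV} C. Bonatti, L. J. D\'iaz and M. Viana, \emph{Dynamics beyond uniform hyperbolicity}. Springer, 2005.

\bibitem[BV]{BV} C. Bonatti and M. Viana, SRB measures for partially hyperbolic systems whose central direction is mostly contracting. \emph{Israel J. Math.} \textbf{115} (2000), 157--193.

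\bibitem[B]{B} D. Burguet, SRB measures for partially hyperbolic systems with one-dimensional center subbundles. arXiv:2403.11654.

\bibitem[BY]{BY} D. Burguet and D. Yang, SRB measures for mostly expanding partially hyperbolic diffeomorphisms via the variational approach. arXiv:2311.14433.

\bibitem[CM]{CM} Y. Cao and Z. Mi, Physical measures for partially hyperbolic systems with $u$-definite subbundles. arXiv:2610.24743.

\bibitem[CCE]{CCE} E. Catsigeras, M. Cerminara and H. Enrich, The Pesin entropy formula for $C^1$ diffeomorphisms with dominated splitting. \emph{Ergodic Theory Dynam. Systems} \textbf{35} (2015), 737--761.

\bibitem[CYZ]{CYZ} S. Crovisier, D. Yang and J. Zhang, Empirical measures of partially hyperbolic attractors. \emph{Comm. Math. Phys.} \textbf{375} (2020), 725--764. arXiv:1811.12472.

\bibitem[F]{F} H. Furstenberg, Ergodic fractal measures and dimension conservation. \emph{Ergodic Theory Dynam. Systems} \textbf{28} (2008), 405--422.

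\bibitem[G]{G} N. Gourmelon, Adapted metrics for dominated splittings. \emph{Ergodic Theory Dynam. Systems} \textbf{27} (2007), 1839--1849.

\bibitem[HS]{HS} M. Hochman and P. Shmerkin, Local entropy averages and projections of fractal measures. \emph{Ann. of Math.} \textbf{175} (2012), 1001--1059.

\bibitem[HYY]{HYY} Y. Hua, F. Yang and J. Yang, A new criterion of physical measures for partially hyperbolic diffeomorphisms. \emph{Trans. Amer. Math. Soc.} \textbf{373} (2020), 385--417.

\bibitem[KR]{KR} P. Koskela and S. Rohde, Hausdorff dimension and mean porosity. \emph{Math. Ann.} \textbf{309} (1997), 593--609.

\bibitem[L]{L} F. Ledrappier, Propri\'et\'es ergodiques des mesures de Sina\"i. \emph{Publ. Math. IH\'ES} \textbf{59} (1984), 163--188.

\bibitem[LS]{LS} F. Ledrappier and J.-M. Strelcyn, A proof of the estimation from below in Pesin's entropy formula. \emph{Ergodic Theory Dynam. Systems} \textbf{2} (1982), 203--219.

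\bibitem[LY]{LY} F. Ledrappier and L.-S. Young, The metric entropy of diffeomorphisms I. \emph{Ann. of Math.} \textbf{122} (1985), 509--539.

\bibitem[P]{P} Ya. Pesin, Families of invariant manifolds corresponding to nonzero characteristic exponents. \emph{Math. USSR-Izv.} \textbf{10} (1976), 1261--1305.

\bibitem[PS]{PS} C. Pugh and M. Shub, Stable ergodicity and julienne quasi-conformality. \emph{J. Eur. Math. Soc.} \textbf{2} (2000), 1--52.

\bibitem[WWZ]{WWZ} X. Wang, L. Wang and Y. Zhu, Formula of entropy along unstable foliations for $C^1$ diffeomorphisms with dominated splitting. \emph{Discrete Contin. Dyn. Syst.} \textbf{38} (2018), 2125--2140.

\bibitem[Y]{Y} J. Yang, Entropy along expanding foliations. \emph{Adv. Math.} \textbf{389} (2021). arXiv:1601.05504.

\end{thebibliography}

\end{document}
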